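\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\ppath}{p_{\mathrm{path}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}

\title{A symmetric four-colour counterexample\\ for monochromatic path partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1989 conjecture of Gy\'arf\'as asserts that $r$ disjoint monochromatic
paths suffice to cover the vertices of any $r$-edge-coloured complete
graph. It is true for $r\leq3$. Liu and Wu recently refuted it for $r=4$,
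with a counterexample of each order $n\geq118$. We give a short proof of
their theorem, valid for all $n\geq96$. A new colouring with cyclic
symmetry reduces the argument to two applications of the pigeonhole
principle and a count of four points in the affine plane of order three.
\end{abstract}

\section{Introduction}

By a monochromatic path partition of an edge-coloured graph we mean a
family of monochromatic paths such that each vertex belongs to exactly one
of them. A single vertex counts as a path, and colours may be repeated.
Write $\ppath(r)$ for the smallest $k$ such that all $r$-edge-coloured
complete graphs have such a partition with at most $k$ paths. Gerencs\'er
and Gy\'arf\'as~\cite{GG} showed that two paths suffice for two colours,
and Gy\'arf\'as later proposed a general bound.

\begin{conjecture}[{\cite{G}}]\label{conj:path}
The inequality $\ppath(r)\leq r$ holds for all $r\geq3$.
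\end{conjecture}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} obtained the upper bound
$O(r^2\log r)$, even for partitions into cycles, and Pokrovskiy~\cite{P}
confirmed Conjecture~\ref{conj:path} for $r=3$. Further background can be
found in~\cite{Gsurvey}.

The first counterexamples are due to Li and Wang~\cite{LW}, who proved
that $\ppath(r)\geq(1-o(1))r\log\log r$ and asked whether the conjecture
already fails at $r=4$. Liu and Wu~\cite{LiuWu} showed that it does: their
main theorem gives, for each $n\geq118$, a four-edge-colouring of $K_n$
that requires five paths. (They also have a result on complete bipartite
graphs, which is not treated here.) We give a simpler proof of their main
theorem, with a slightly wider range of $n$.

\begin{theorem}\label{thm:complete}
If $n\geq96$, then the edges of $K_n$ can be coloured with four colours so
that no monochromatic path partition has fewer than five paths.
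\end{theorem}

Like Liu and Wu, we take a non-uniform blow-up of the affine plane of
order three, observe that each monochromatic path is confined to a line,
and use the fact that a path must alternate in and out of a set spanning
no edge of its colour. Colourings from affine planes go back to
Gy\'arf\'as's work on monochromatic components; see~\cite{Gcomp}. Forcing
a colour by assigning it to the edges at a small set is also a familiar
device, used in the standard example for $\ppath(r)\geq r$;
see~\cite{EGP}.

The difference lies in the choice of blow-up. In~\cite{LiuWu} each of the
nine classes is monochromatic and has an individually chosen size. The
proof there classifies the covers of the plane by four lines and excludes
them case by case, using eleven inequalities and two identities between
the sizes. We use three large classes of almost equal size and six single
vertices, and put two colours inside each large class. This forces three
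of the paths onto lines that form a triangle, after which one more line
cannot cover the plane. No classification of covers and no case
distinction is needed.

\section{The complete graph case}

\subsection{Construction}

The affine plane $\mathbb{F}_3^2$ has nine points. Each line has three
points, and any two points lie on a unique line. There are four parallel
classes of lines. Each of them partitions the plane, and lines from
different classes meet in exactly one point.

Fix three non-collinear points $a_1,a_2,a_3$, with indices taken
modulo~$3$, and call the lines $L_i=a_ia_{i+1}$ the \emph{sides}. No two
sides are parallel. Give colour $i$ to all lines in the parallel class of
$L_i$, and colour $4$ to the lines of the remaining class.

Let $n\geq96$. Place one vertex of $K_n$ at each of the six points other
than $a_1,a_2,a_3$. Split the other $n-6$ vertices as equally as possible
into sets $V_1,V_2,V_3$, and place all of $V_i$ at $a_i$; see
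Figure~\ref{fig:plane}. Thus the sizes $|V_i|$ are at least $30$ and
differ by at most one. Choose $B_i\subseteq V_i$ with $|B_i|=9$, and
colour the edges of $K_n$ as follows.
\begin{enumerate}
\item\label{rule:between}
An edge whose ends are at different points takes the colour of the line
through those points.
\item\label{rule:inside}
An edge inside $V_i$ takes colour $i$ if it has an end in $B_i$, and
colour $4$ otherwise.
\end{enumerate}
An edge of colour $c$ never joins two different lines of colour $c$. Hence
each path of colour $c$ lies on a single line of colour $c$, which is said
to \emph{support} it. (A one-vertex path may be given any colour.)

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15,line width=0.7pt,font=\small]
  \draw (-1.35,0)--(1.6,0) node[right] {$L_1$};
  \draw (0,-1.35)--(0,1.6) node[above] {$L_3$};
  \node[circle,draw,fill=white,inner sep=2pt] at (0,0) {$V_1$};
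  \node[circle,draw,fill=white,inner sep=2pt] at (1,0) {$V_2$};
  \node[circle,draw,fill=white,inner sep=2pt] at (0,1) {$V_3$};
  \foreach \x/\y in {-1/0,0/-1,1/1,1/-1,-1/1,-1/-1}
    {\fill (\x,\y) circle[radius=0.055];}
\end{tikzpicture}
\caption{The placement of the vertices for $a_1=(0,0)$, $a_2=(1,0)$ and
$a_3=(0,1)$. Each dot is one vertex. The four corners are the points
outside $L_1\cup L_3$.}
\label{fig:plane}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:complete}}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume that this colouring has a monochromatic path partition with at most
four paths, and orient each of them. All but at most four vertices have a
successor on their path, and distinct vertices have distinct successors.
So, for any $W,N\subseteq V(K_n)$,
\begin{equation}\label{eq:successor}
\text{if $|W|\geq|N|+5$, then some vertex of $W$ has a successor
outside $N$.}
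\end{equation}

\begin{claim}\label{clm:sides}
At least two sides support paths of the partition.
\end{claim}

\begin{proof}
Fix $i$. The two sides through $a_i$ cover five points, including
$a_1,a_2,a_3$, so exactly four vertices lie on neither of them.
By~\eqref{eq:successor}, some vertex $u$ of the nine in $B_i$ has a
successor $v$ that is not one of these four. The edge $uv$ has the colour
of a side through $a_i$, by~\ref{rule:between} if $v\notin V_i$ and
by~\ref{rule:inside} if $v\in V_i$. That side therefore supports the path
containing $uv$. This holds for every $i$, and no side contains all of
$a_1,a_2,a_3$.
\end{proof}

After shifting the indices and the colours $1,2,3$ cyclically, we may
assume that $L_1=a_1a_2$ and $L_3=a_3a_1$ both support paths.

\begin{claim}\label{clm:third}
Some path of the partition is supported by a line $M$ that meets
$L_1\cup L_3$ in exactly two points.
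\end{claim}

\begin{proof}
Put $W=V_2\cup(V_3\setminus B_3)$ and $N=V(K_n)\setminus W$. Then
\[
|W|-|N|=(|V_2|+|V_3|-9)-(|V_1|+9+6)\geq|V_2|-25\geq5.
\]
By~\eqref{eq:successor}, one of the paths has an edge inside $W$. Let $M$
be its supporting line. Every edge inside $W$ has colour $2$ or $4$, so
$M$ meets each of $L_1$ and $L_3$ in exactly one point. Since $M$ contains
$a_2$ or $a_3$ and is neither $L_1$ nor $L_3$, it avoids $a_1$. The two
intersection points are therefore distinct.
\end{proof}

Now consider the four vertices lying outside $L_1\cup L_3$. The paths on
$L_1$ and $L_3$ contain none of them, and the path on $M$ contains at most
one. There is at most one further path. Its supporting line cannot be
parallel to both $L_1$ and $L_3$, so it meets $L_1\cup L_3$ and contains
at most two of the four vertices. Hence one of them is uncovered, a
contradiction.
\end{proof}

\section*{Declaration on the Use of Generative AI}
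This note was written by an AI system. The proof does not rely on any
computer calculation.

\end{document}
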